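# Floer planes and length minimizing Hamiltonian paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Oh's theorem on length minimizing quasi-autonomous Hamiltonian paths, both on weakly exact symplectic manifolds and, for autonomous Hamiltonians, on arbitrary closed ones. The proof counts the ends of a single one-dimensional space of planes. It uses no Floer homology, no spectral invariants and no bifurcation analysis. In the weakly exact case, one elementary energy estimate at the maximum handles both degenerate extrema and small non-constant orbits.

**Contents**

- §1. Introduction
- §2. Normalization of Hamiltonians and the linearized flow
- §3. Floer planes and cylinders
- §4. Calculation
- §5. Energy gap lemma and the weakly exact case
- §6. Flattening lemma and the autonomous case

## §1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Hofer [H1] assigned to the path $\phi_H^t$ generated by $H:[0,1]\times M\to\mathbb R$ the length
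$$
\|H\|=E^+(H)+E^+(-H),\qquad E^+(H)=\int_0^1\max H_t\,dt .
$$
We write $F\sim G$ if the two paths are homotopic with fixed ends. We call $G$ *length minimizing* if $\|G\|\le\|F\|$ for all $F\sim G$.

On $\mathbb R^{2n}$, Hofer [H2] showed that an autonomous Hamiltonian without short non-constant closed orbits is length minimizing, and Siburg [Si] treated time-dependent ones. Versions for closed manifolds were proved by Lalonde–McDuff [LM], Entov [En], McDuff–Slimowitz [MS] and Oh [Oh1].

**Definition 1.1.** A *fixed maximum* of $H$ is a point that maximizes $H_t$ for every $t$. A *fixed minimum* is defined likewise. $H$ is *quasi-autonomous* if it has both.

**Definition 1.2.**

1. A *closed orbit of period $T$* is a trajectory $z:[0,T]\to M$ with $z(T)=z(0)$. It is *$\delta$-small* if $|\dot z|\le\delta$ in a fixed Riemannian metric.
2. A fixed extremum is *over-twisted* if its linearized flow has a non-constant closed orbit of period less than one. It is *under-twisted* if there is none of period at most one.

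We prove the main theorem of [Oh1] in the following form.

**Theorem I.** *Let $G$ be quasi-autonomous, with a fixed minimum $x_-$ and a fixed maximum $x_+$ that are not over-twisted. Assume that*

1. *$(M,\omega)$ is weakly exact, i.e. $\omega|_{\pi_2(M)}=0$, or*
2. *$G$ is autonomous.*

*Then the following hold.*

*(a) If all contractible closed orbits of period less than one are constant, then $G$ is length minimizing.*

*(b) If $x_\pm$ are under-twisted, there are $\delta>0$ and a $C^2$-neighborhood $\mathcal U$ of $G$ with the following property. Let $G'\in\mathcal U$ have $x_\pm$ as fixed extrema, and in case (2) let it be autonomous. If all its contractible closed orbits of period less than one are $\delta$-small, then $G'$ is length minimizing.*

In [Oh1] the orbits are assumed "sufficiently $C^1$-small", and no threshold is specified. The two parts cover the two readings of this phrase.

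- If the threshold may depend on $G$ arbitrarily, the statement is equivalent to (a), which is [Oh1, Theorem 7.2]. Indeed, when a non-constant orbit exists, the threshold can be put below its speed.
- By [Oh1, Remark 7.3], the intended meaning is stability under $C^2$-small perturbations, after the path is shortened so that the hypotheses include period one. This is (b).

The threshold cannot depend on $M$ alone. A sufficiently tall bump $h$ with a flat top in a small Darboux ball is not length minimizing [Schl, Proposition 2.1]. Neither is $r^2h(x/r)$, whose orbits have speed $O(r)$.

The scheme of the proof is as follows. Suppose that $F\sim G$ and $E^+(F)<E^+(G)$, both Hamiltonians having mean zero. Floer's equation for $G$ can be closed up to an equation on the plane in two ways, using $G$ or using $F$. The first has exactly one solution asymptotic to $x_+$, the constant one. The second has none, since a solution would have negative energy. When one equation is deformed into the other, the constant solution can disappear only by splitting off a Floer cylinder that ends at $x_+$. So we only have to rule out these cylinders.

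In case (1) we show that such a cylinder has a definite amount of energy, uniformly for all Hamiltonians $C^2$-close to $G$ (Lemma 5.1). Small orbits do not have enough action to supply it. In case (2) we replace $G$ by a function of essentially the same height with only constant short orbits (Lemma 6.2). Rotation then acts on these cylinders without fixed points, and they count zero.

The shortest earlier proofs known to us are the following. For (1), Kerman–Lalonde [KL] use Floer homology of aspherical manifolds and Oh [Oh3] uses spectral invariants, both with a nondegeneracy assumption at the extrema. For (2) with only constant orbits, one can combine the quasi-cylinders of [MS] with Schlenk [Schl], or the spectral invariants of [Oh2] with Usher [U]. None of these constructions is needed here. Like those proofs and [Oh1], ours uses $S^1$-invariant virtual perturbations in case (2). Case (1) needs neither virtual techniques nor gluing.

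Several ideas are borrowed. The role of the maximum in Floer theory comes from Polterovich [Po, Chapter 13]. The zero-energy argument in §4 is that of [KL, Proposition 5.2]. Planes with controlled curvature are the Floer caps of [PSS] and Kerman [Ke]; see also [En]. Flattening near critical values is used in [Schl] and [U]. Lemma 5.1 resembles the crossing energy bounds for isolated orbits, as in [GG], but allows a degenerate, non-isolated maximum. That lemma, and the treatment of small orbits in Lemma 6.2, appear to be new.

## §2. Normalization of Hamiltonians and the linearized flow

We define $X_H$ by $\omega(X_H,\cdot)=-dH$ and fix a compatible almost complex structure $J$, so that $X_H=J\nabla H$. We call $H$ *normalized* if every $H_t$ has mean zero. Normalizing changes neither the flow nor the length. The $C^2$-topology refers to $[0,1]\times M$.

Fix a smooth nondecreasing $\zeta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. The map
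$$
H_t\longmapsto\zeta'(t)H_{\zeta(t)} \tag{2.1}
$$
is $C^2$-continuous and makes $H$ one-periodic. It only reparametrizes the path. So it preserves $E^+$, the homotopy class, fixed extrema, under-twistedness and the lengths of closed orbits.

If $G$ is periodic and $F\sim G$, the reparametrized $F$ is joined to $G$ through periodic Hamiltonians with the same time-one map. To see this, apply (2.1) to the whole homotopy and then interpolate linearly between $\zeta$ and the identity.

For a bounded measurable loop $S$ of real symmetric endomorphisms of $\mathbb C^n$, consider the self-adjoint operator
$$
L_S=i\,\partial_t-S\qquad\text{on }L^2(S^1,\mathbb C^n).
$$
Its spectrum is discrete. By standard perturbation theory [Ka], its eigenvalues can be listed with multiplicity as $\dots\le\lambda_0(S)\le\lambda_1(S)\le\cdots$, continuously in the $L^2$-norm of $S$, with $\lambda_0(0)=0$ and $\lambda_1(0)=2\pi$. Moreover, for a constant $c$,
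$$
S'\le S+c\quad\Longrightarrow\quad\lambda_j(S')\ge\lambda_j(S)-c. \tag{2.2}
$$
In particular $\lambda_0(S)\le0$ if $S\ge0$.

Let $p$ be a fixed maximum of a periodic $H$. Identify $T_pM$ with $\mathbb C^n$ and put
$$
S^H_t=-\operatorname{Hess}_pH_t\ge0,\qquad\lambda(H)=\lambda_1(S^H).
$$
The linearized flow at $p$ is given by $L_{S^H}\xi=0$.

**Lemma 2.1.** *If $p$ is under-twisted, then $\lambda(H)>0$.*

*Proof.* Let $S^\eta$ equal $S^H$ on $[0,\eta)$ and $0$ on $[\eta,1)$. The kernel of $L_{S^\eta}$ consists of the closed linearized orbits of period $\eta$, which are constant by hypothesis. So it is the space
$$
V_\eta=\{\xi\in\mathbb C^n: S^H_t\xi=0\text{ for }t<\eta\},
$$
which shrinks as $\eta$ grows.

Suppose that $\lambda_1(S^\eta)$ vanishes for the first time at $\eta_0\in(0,1]$. For $\eta$ slightly below $\eta_0$, exactly $\dim V_{\eta_0}$ eigenvalues are close to zero, and $\lambda_1(S^\eta)>0$ is one of them. But $V_\eta\supset V_{\eta_0}$ already provides that many zero eigenvalues, a contradiction. ∎

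## §3. Floer planes and cylinders

In this section $K$ is a periodic Hamiltonian, not necessarily normalized, whose contractible one-periodic orbits are nondegenerate. The letters $y,z$ denote such orbits together with a capping disc $w$, taken up to equality of area and Chern number. The action is
$$
\mathcal A_K(z)=\int_0^1K_t(z(t))\,dt-\int w^*\omega .
$$
The Conley–Zehnder degree $|z|$ is normalized to equal the Morse index for a $C^2$-small Morse function. A fixed maximum $p$ always carries the constant disc, so $\mathcal A_K(p)=E^+(K)$.

### 3.1. The energy identity

A *connection* is an expression $\Theta=A\,ds+B\,dt$, with $A,B\in C^\infty(\mathbb R\times S^1\times M)$, which vanishes for $s\ll0$ and equals $K\,dt$ for $s\gg0$. Its curvature is
$$
R_\Theta=\partial_sB-\partial_tA+\omega(X_A,X_B).
$$
A *plane* is a solution $u:\mathbb R\times S^1\to M$ of
$$
\partial_su-X_A(u)+J\big(\partial_tu-X_B(u)\big)=0 \tag{3.1}
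$$
whose energy $E(u)=\iint|\partial_su-X_A|^2$ is finite. It extends smoothly over $s=-\infty$. As $s\to+\infty$ it converges to an orbit $z$, which it caps. The energy density equals $\omega(\partial_su-X_A,\partial_tu-X_B)$, so Stokes' theorem gives
$$
E(u)=\iint R_\Theta(s,t,u)\,ds\,dt-\mathcal A_K(z). \tag{3.2}
$$

A *cylinder* is a finite energy solution of (3.1) with $A=0$, $B=K$ and $\partial_su\not\equiv0$. A cylinder from $y$ at $s=-\infty$ to $z$ at $s=+\infty$ has energy $\mathcal A_K(y)-\mathcal A_K(z)>0$.

Let $\mathcal M(y,z)$ be the space of cylinders from $y$ to $z$ modulo translation. Let $\mathcal M_\Theta(z)$ be the space of planes asymptotic to $z$. We compactify both by allowing broken cylinders and sphere bubbles. Then (3.2) holds for the total energy of a configuration, with $u$ its plane component.

### 3.2. Counting

These spaces have virtual dimensions $|y|-|z|-1$ and $2n-|z|$. In dimension zero they have rational counts $N(y,z)$ and $N_\Theta(z)$. We quote three foundational facts. For (A) and (B) see [PSS] and [MSa, Chapter 12] in the semipositive case, and [FOn], [LT1], [Lu] in general.

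**(A)** An empty space counts $0$. A space consisting of one unbroken solution, without bubbles and with invertible linearization, counts $\pm1$.

**(B)** If $|z|=2n$, then for any two connections there are rational numbers $h(y)$ with
$$
N_{\Theta_0}(z)-N_{\Theta_1}(z)=\sum_{|y|=2n+1}h(y)\,N(y,z),
$$
the sum being finite. This counts the ends of the one-dimensional space of planes asymptotic to $z$ for the connections $(1-\kappa)\Theta_0+\kappa\Theta_1$, $0\le\kappa\le1$.

**(C)** Let $K$ be an autonomous Morse–Smale function with no non-constant contractible one-periodic orbit, whose Hessians at the critical points have norm less than $2\pi$. Rotation of the variable $t$ acts on each $\mathcal M(y,z)$. The perturbations can be chosen invariantly, so that $N(y,z)=0$ whenever this action has no fixed point. The reason is that the quotient by $S^1$ then has virtual dimension $-1$.

Fact (C) is the $S^1$-invariant regularization of [FOn], [LT1] and [FOOO, Part 5]. For Hamiltonians that are not small, see [LT2], [MS, §3] and [Oh2, §5]. It is also quoted as an input in [Oh1, §7].

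The fixed points of the rotation are the possibly broken negative gradient lines of $K$, since a $t$-dependent cylinder or the attaching point of a bubble is moved. The hypotheses of (C) keep them out of all spaces of negative virtual dimension. We never need the count of a space that contains fixed points.

## §4. Calculation

**Proposition 4.1.** *Let $K$ be as in §3, with a fixed maximum $p$ such that $S^K>0$, $\lambda(K)>0$ and $N(y,p)=0$ for all $y$. Let $G$ be periodic and $F\sim G$, both normalized. Then*
$$
E^+(K)\le E^+(F)+E^+(K-G). \tag{4.1}
$$

*Proof.* By (2.2) we have $\lambda_0(\tau S^K)<0<\lambda_1(\tau S^K)$ for $0<\tau\le1$. So $p$ has the same degree as the maximum of a small Morse function, that is, $|p|=2n$. Fix a smooth nondecreasing function $\beta$ equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$.

*Step 1: the constant plane.* Let $\Theta_0=\beta(s)K\,dt$. Its curvature is $\beta'K$. By (3.2), every element of $\mathcal M_{\Theta_0}(p)$ has total energy at most $E^+(K)-\mathcal A_K(p)=0$. So the constant plane $p$ is the only element.

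The linearized equation at $p$ is the equation for planes in $T_pM$, with $K$ replaced by the quadratic Hamiltonian $-\frac12\langle S^K_t\xi,\xi\rangle\le0$. By (3.2) again, a solution tending to $0$ has zero energy and vanishes. The linearization is thus injective and has index $2n-|p|=0$, so it is invertible. By (A), $N_{\Theta_0}(p)=\pm1$.

*Step 2: a connection made from $F$.* By §2 we may assume that there is a smooth family $F^s$ of normalized periodic Hamiltonians with a common time-one map, such that $F^s=F$ for $s\le1$ and $F^s=G$ for $s\ge2$. Let $A$ be the normalized Hamiltonian with
$$
\partial_s\phi^t_{F^s}=X_A\circ\phi^t_{F^s}.
$$
It is periodic in $t$, because the time-one map does not depend on $s$.

Equality of the mixed partial derivatives of $\phi^t_{F^s}$ says that $\partial_sF^s-\partial_tA+\omega(X_A,X_{F^s})$ has zero Hamiltonian vector field. This function also has mean zero, so it vanishes (Banyaga's formula [Ba]). Define
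$$
\Theta_1=\begin{cases}\beta(s)F\,dt,& s\le1,\\ A\,ds+F^s\,dt,&1\le s\le2,\\ \big(G+\beta(s-2)(K-G)\big)\,dt,& s\ge2.\end{cases}
$$
The curvatures of the three pieces are $\beta'(s)F$, $0$ and $\beta'(s-2)(K-G)$.

*Step 3: comparison.* By (B) and the hypothesis, $N_{\Theta_1}(p)=N_{\Theta_0}(p)\ne0$. So $\mathcal M_{\Theta_1}(p)$ is not empty. Applied to one of its elements, (3.2) gives
$$
0\le E^+(F)+E^+(K-G)-E^+(K).\qquad∎
$$

The next statement is proved in §5 for case (1) and in §6 for case (2).

**Proposition 4.2.** *In either case of Theorem I, let $p$ be an under-twisted fixed maximum of $G$. There are $\delta>0$ and an open $C^2$-neighborhood $\mathcal U$ of $G$ with the following property. Let $G'\in\mathcal U$ have the fixed maximum $p$, and in case (2) let it be autonomous. Suppose that its contractible closed orbits of period at most one are $\delta$-small. Then $E^+(G')\le E^+(F)$ for every $F\sim G'$, once both are normalized.*

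*Proof of Theorem I.* Replacing $\omega$ by $-\omega$ and every Hamiltonian by its negative leaves all flows unchanged and turns $x_-$ into a fixed maximum. So two applications of Proposition 4.2 prove (b) with "at most one" in place of "less than one".

For $\eta<1$ put $H^\eta_t=\eta H_{\eta t}$. If $H^\eta$ is length minimizing for all $\eta$ close to $1$, then so is $H$. Indeed, given $F\sim H$, follow $F$ and then run backwards along $H$ from time $1$ to time $\eta$. This path is homotopic to that of $H^\eta$, so
$$
\|H^\eta\|\le\|F\|+\|H\|-\|H^\eta\|,
$$
and we let $\eta\to1$.

Now let $G'$ be as in (b). For $\eta$ close to $1$, $G'^{\,\eta}$ lies in $\mathcal U$, and its contractible closed orbits of period at most one are $\delta$-small. This proves (b).

In (a), each $G^\eta$ has under-twisted extrema and only constant contractible closed orbits. It is length minimizing by (b), and hence so is $G$. ∎

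## §5. Energy gap lemma and the weakly exact case

In this section $(M,\omega)$ is weakly exact. We take $J$ to be standard in a Darboux chart centered at $p$. Norms and inner products of loops are those of $L^2(S^1,\mathbb C^n)$.

**Lemma 5.1 (Energy gap lemma).** *Let $p$ be an under-twisted fixed maximum of a periodic $G$. There are $\epsilon_0>0$ and an open $C^2$-neighborhood $\mathcal V$ of $G$ with the following property. If $K\in\mathcal V$ has the fixed maximum $p$ and $S^K>0$, then $\lambda(K)>0$, and every cylinder for $K$ that ends at $p$ has energy at least $\epsilon_0$.*

*Proof.* Put $S=S^G$, $\mu=\lambda(G)/2$ and $L=L_S-\mu$. By Lemma 2.1, $\mu>0$. The spectrum of $L_S$ misses $(0,2\mu)$, so $\|L\xi\|\ge\mu\|\xi\|$.

Choose a closed ball $D$ of radius $r$ about $p=0$, and a bounded neighborhood $\mathcal V$, such that $|\operatorname{Hess}K_t+S_t|\le\mu/2$ on $D$ for all $K\in\mathcal V$. Let $K$ be as in the statement. By (2.2), $\lambda(K)\ge3\mu/2$. Subtracting a function of $t$, we assume $K_t(p)=0$. Taylor's formula gives, on $D$,
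$$
|\nabla K_t(x)+S_tx|\le\tfrac\mu2|x|,\qquad K_t(x)\ge-\tfrac12\langle S_tx,x\rangle-\tfrac\mu4|x|^2. \tag{5.1}
$$

Let $u$ be a cylinder ending at $p$. We may assume $E(u)\le1$. Since there are no holomorphic spheres, the usual bubbling argument gives $|\partial_tu|\le C$, where $C\ge r$ depends only on $\mathcal V$.

As $s\to+\infty$, $u$ and its derivatives decay at every exponential rate below $\lambda(K)$. (They decay at some rate $\nu>0$ by [Sa, Proposition 1.21]. Since $\partial_su+L_{S^K}u=O(|u|^2)$, variation of constants improves $\nu$ to any rate below $\min\{2\nu,\lambda(K)\}$.) Therefore $v=e^{\mu s}u$ tends to $0$ in $C^1$.

Consider a half-cylinder $s\ge s_0$ that $u$ maps into $D$. There Floer's equation reads $\partial_su+i\,\partial_tu+\nabla K_t(u)=0$. By (5.1),
$$
\partial_sv=-Lv+\rho,\qquad\|\rho\|\le\tfrac\mu2\|v\|\le\tfrac12\|Lv\| .
$$
So the function $Q(s)=\langle Lv,v\rangle$ satisfies
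$$
Q'=2\langle Lv,-Lv+\rho\rangle\le-\|Lv\|^2. \tag{5.2}
$$
Since $Q(+\infty)=0$, we get $Q\ge0$ on the half-cylinder.

If $u$ stayed in $D$ for all $s$, we would also have $Q(-\infty)=0$, and (5.2) would force $u\equiv p$. So after a translation, $u$ maps $s\ge0$ into $D$ and the loop $\gamma=u(0,\cdot)$ touches $\partial D$. The energy of this half-cylinder is the action of $\gamma$ computed in $D$. By (5.1),
$$
E(u)\ge\tfrac12\langle i\dot\gamma,\gamma\rangle+\int_0^1K_t(\gamma)\,dt\ \ge\ \tfrac12Q(0)+\tfrac\mu4\|\gamma\|^2\ \ge\ \tfrac\mu4\|\gamma\|^2 .
$$
Finally, $|\gamma|\ge r/2$ on an interval of length $r/C$. So we can take $\epsilon_0=\min\{1,\ \mu r^3/(16C)\}$. ∎

*Proof of Proposition 4.2 in case (1).* We use only the lengths of the closed orbits of period one. So by (2.1) we may assume that all Hamiltonians are periodic. Let $\mathcal U$ be the neighborhood $\mathcal V$ of Lemma 5.1. Choose $\delta$ so that every loop of length at most $\delta$ bounds a disc whose symplectic area is at most $\epsilon_0/2$ in absolute value. By weak exactness, every contractible one-periodic orbit $y$ of $G'$ then satisfies
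$$
\mathcal A_{G'}(y)\le E^+(G')+\epsilon_0/2 .
$$

Choose nondegenerate Hamiltonians $K_j\to G'$ in $C^2$ with fixed maximum $p$ and $S^{K_j}>0$. To construct them, first subtract from $G'$ a small nonnegative function that vanishes only at $p$ and has positive definite Hessian there. This makes $p$ a nondegenerate orbit, since $\lambda_0<0<\lambda_1$. Then perturb generically away from $p$.

By the Arzelà–Ascoli theorem, contractible one-periodic orbits of the $K_j$ subconverge in $C^1$ to those of $G'$. So for large $j$ they all have action less than $\mathcal A_{K_j}(p)+\epsilon_0$. By Lemma 5.1, no cylinder for $K_j$ ends at $p$, and hence $N(y,p)=0$ for all $y$. Proposition 4.1 gives
$$
E^+(K_j)\le E^+(F)+E^+(K_j-G'),
$$
and we let $j\to\infty$. ∎

**Remark 5.2.** Here neither bubbling nor breaking can occur. After a generic perturbation of the path of connections, the space in (B) is a compact one-manifold. So this case uses only that such a manifold cannot have exactly one boundary point.

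## §6. Flattening lemma and the autonomous case

In this section $(M,\omega)$ is arbitrary, and all Hamiltonians other than $F$ are autonomous. The first lemma is a variant of Yorke's period estimate [Y].

**Lemma 6.1.** *Let $p$ be a critical point of $H$ whose linearized flow has no non-constant closed orbit of period at most one. There are open neighborhoods $U$ of $p$ and $\mathcal W$ of $H$ in $C^2(M)$ such that no non-constant closed orbit of period at most one of any $H'\in\mathcal W$ meets $U$.*

*Proof.* Otherwise there are $H_j\to H$ and non-constant closed orbits $z_j$ of $H_j$, of periods $T_j\le1$, with $z_j(0)\to p$. Then $z_j\to p$ uniformly. In a chart, the loops $\xi_j(t)=\dot z_j(T_jt)/\max|\dot z_j|$ have mean zero and solve
$$
\dot\xi_j=T_j\,DX_{H_j}\big(z_j(T_jt)\big)\,\xi_j .
$$
A subsequence converges uniformly to a loop $\xi$ with $\dot\xi=T\,DX_H(p)\,\xi$ for some $T\le1$. This loop is nonzero and has mean zero, so it is non-constant. That contradicts the hypothesis. ∎

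**Lemma 6.2 (Flattening lemma).** *Let $p$ be an under-twisted maximum of $G$. There are $\delta>0$ and an open $C^2$-neighborhood $\mathcal U$ of $G$ with the following property. Let $G'\in\mathcal U$ attain its maximum at $p$, and let its contractible closed orbits of period at most one be $\delta$-small. Then for every $\epsilon>0$ there is a smooth function $K_0$ such that*

1. *$K_0\le G'+\epsilon$ and $\max K_0=\max G'$;*
2. *$K_0$ has no non-constant contractible closed orbit of period at most one;*
3. *the Hessian of $K_0$ vanishes at every critical point.*

*Proof.* We lower $G'$ slightly away from $p$, and use the room gained to flatten the levels that carry small orbits. We write $|\cdot|$ also for Lebesgue measure.

*Step 1: choice of $\delta$ and $\mathcal U$.* Take a small $U$ and $\mathcal W$ from Lemma 6.1, applied to $G$. Choose a function $b\ge0$ that vanishes only at $p$, equals a constant $b_0$ near $M\setminus U$, and satisfies $G-b\in\mathcal W$. Let $V$ be an open neighborhood of $p$ on which $G-G(p)-b>-b_0/2$, and put $c=\min_{M\setminus V}b>0$.

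By Sard's theorem, the critical values of $G$ lie in an open set $O$ with $|O|<c$. By compactness we can choose $\delta$ and $\mathcal U$ so that every $G'\in\mathcal U$ satisfies
$$
G'-b\in\mathcal W,\qquad G'-G'(p)-b>-b_0\ \text{ on }V,\qquad G'\big(\{|X_{G'}|\le\delta\}\big)\subset O .
$$

*Step 2: the levels to be flattened.* Let $G'$ be as in the statement. Put $m=G'(p)$ and $H=G'-m-b$, so that $H\le0=H(p)$. Consider the compact set
$$
Z=H(\operatorname{Crit}H)\ \cup\ H\big(\{x\notin U:|X_H(x)|\le\delta\}\big).
$$
A non-constant contractible closed orbit of $H$ of period at most one avoids $U$. It is therefore an orbit of $G'$, is $\delta$-small, and lies in $H^{-1}(Z)$.

The first part of $Z$ has measure zero. The second lies in $(-\infty,-b_0]$ and in a translate of $O$. Hence
$$
\big|Z\cap[H(x),0]\big|\le b(x)\qquad\text{for all }x\in M. \tag{6.1}
$$
Indeed, the left side is zero on $V$, and less than $c\le b(x)$ off $V$.

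*Step 3: flattening.* Choose a smooth function $f$ with $f(0)=0$, $0\le f'\le1$, $f'=0$ near $Z$, and $\int_{\mathbb R\setminus Z}(1-f')<\epsilon$. Put $K_0=m+f\circ H$. Then $\max K_0=m$, and by (6.1)
$$
K_0=m+H+\int_H^0(1-f')\le m+H+b+\epsilon=G'+\epsilon .
$$
This proves (1).

We have $X_{K_0}=f'(H)X_H$. A non-constant contractible closed orbit of $K_0$ of period $T\le1$ would lie on a level $h$ with $f'(h)>0$, so $h\notin Z$. It would be a reparametrized orbit of $H$ of period $f'(h)T\le1$, contrary to Step 2. This proves (2).

At a critical point of $K_0$ we have $f'(H)=0$, because $Z$ contains the critical values of $H$. Then $f''(H)=0$ too, because $f'\ge0$. This proves (3). ∎

*Proof of Proposition 4.2 in case (2).* Take $\delta$, $\mathcal U$ and $K_0$ from Lemma 6.2. Choose Morse–Smale functions $K_j\to K_0$ in $C^2$; these are generic by [BH, Theorem 6.6].

Contractible one-periodic orbits of the $K_j$ subconverge to those of $K_0$, which are critical points with zero Hessian. By Lemma 6.1, the orbits of $K_j$ are therefore constant for large $j$. The Hessians at the critical points of $K_j$ also tend to zero. So for large $j$, $K_j$ is nondegenerate and satisfies the hypotheses of (C).

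Let $p_j$ be a global maximum of $K_j$. There we have $S^{K_j}>0$, and $\lambda(K_j)>0$ by (2.2). No non-constant negative gradient line ends at a maximum, so the rotation has no fixed point on any $\mathcal M(y,p_j)$. By (C), $N(y,p_j)=0$ for all $y$. Proposition 4.1 gives
$$
\max K_j\le E^+(F)+\max(K_j-G').
$$
Letting $j\to\infty$, we obtain $\max G'\le E^+(F)+\epsilon$. Since $\epsilon$ is arbitrary, this proves Proposition 4.2, and with it Theorem I. ∎
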